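\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\begin{center}
\large\bf Equivariant birational superrigidity\\
of the five-dimensional projective space
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
We prove that the complex projective space $\PP^5$ is birationally
superrigid with respect to the simple group $G={\rm PSU}_4(3)$. More
precisely, every $G$-equivariant rational fibration of $\PP^5$ has
general fibres of general type, and every $G$-equivariant birational
map of $\PP^5$ onto a Fano variety with canonical singularities is an
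isomorphism. As a consequence, Mitchell's collineation group of order
$6531840$ is a maximal finite subgroup of the Cremona group of rank
five and coincides with its normalizer.

Bibliography: 18 titles.
\end{quote}\vspace{0.5cm}

\noindent 14E05, 14E07, 14J45, 20F55

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Let
$\Gamma$ be a finite group of automorphisms of $\PP^N$. The space
$\PP^N$ is {\it $\Gamma$-birationally superrigid} if every
$\Gamma$-equivariant birational map of $\PP^N$ onto the total space
of a $\Gamma$-Mori fibre space is an isomorphism. It is an open
problem to determine the dimensions $N$ in which such a group exists.
To our knowledge, all previously known complex examples have
$N\leqslant 4$ (see Subsection 0.5). We settle the next case, $N=5$.
\vspace{0.1cm}

Set $V=\CC^6$, let $\PP=\PP^5$ be the space of lines in $V$, and let
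$H$ be the class of a hyperplane. Let $W\subset{\rm GL}(V)$ be
Mitchell's reflection group, number 34 in the list of Shephard and
Todd. Its image $\overline W$ in ${\rm PGL}(V)$ has a simple subgroup
of index two,
$$
G\cong{\rm PSU}_4(3),\qquad |G|=3265920=2^7\cdot 3^6\cdot 5\cdot 7.
$$

{\bf Theorem 1.} {\it {\rm (i)} Let $\pi\colon\PP\dashrightarrow T$ be
a dominant $G$-equivariant rational map to a projective $G$-variety
with $0<\dim T<5$, where the action on $T$ may be trivial. Then every
irreducible component of a general fibre of $\pi$ is of general type.
\vspace{0.1cm}

{\rm (ii)} Let $Y$ be a Fano variety with canonical singularities and
a biregular action of $G$. Then every $G$-equivariant birational map
$\chi\colon\PP\dashrightarrow Y$ is an isomorphism.}\vspace{0.1cm}

In part (ii) there is no assumption on the Picard group or the class
group of $Y$.\vspace{0.1cm}

{\bf Corollary 1.} {\it {\rm (i)} The space $\PP^5$ is
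$G$-birationally superrigid and $\overline W$-birationally superrigid.
\vspace{0.1cm}

{\rm (ii)} Every finite subgroup of the Cremona group $\Bir\PP^5$
containing $G$ is either $G$ or $\overline W$. In particular,
$\overline W$ is a maximal finite subgroup of $\Bir\PP^5$.
\vspace{0.1cm}

{\rm (iii)} The normalizers of $G$ and of $\overline W$ in
$\Bir\PP^5$ are both equal to $\overline W$.}\vspace{0.1cm}

We do not solve the problem for $N\geqslant 6$. In particular, we do
not know whether superrigid actions exist for infinitely many $N$.
\vspace{0.3cm}

{\bf 0.2. The group.} We use the following classical facts. For
(W1)--(W4) see \cite{ST,CoSl,LT}, and for (W5) see \cite{Atlas}. The
hyperplane fixed by a reflection, in $V$ or in $\PP$, is called a
{\it mirror}.\vspace{0.1cm}

(W1) The group $W$ contains 126 reflections. They have order two and
form one conjugacy class. The ring $\CC[V]^W$ is freely generated by
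forms of degrees
$$
6,\ 12,\ 18,\ 24,\ 30,\ 42.
$$

(W2) The subgroup $W^+=W\cap{\rm SL}(V)$ has index two and is perfect.
It contains the group $\mu_6$ of all scalar matrices in $W$, and
$G=W^+/\mu_6$.\vspace{0.1cm}

(W3) Let $v$ be an eigenvector with eigenvalue $-1$ of a reflection in
$W$. The stabilizer of $v$ acts on the mirror of this reflection as
the Shephard--Todd group number 33, whose degrees are $4,6,10,12,18$.
\vspace{0.1cm}

(W4) In a suitable basis $e_1,\dots,e_6$ the group $W$ contains
$G(3,3,6)$. Thus it contains all permutation matrices and all diagonal
matrices of determinant 1 whose entries are cube roots of unity.
\vspace{0.1cm}

(W5) A maximal subgroup of $G$ of index less than 540 is one of the
following:
\begin{itemize}
\item a parabolic subgroup $3^4:A_6$ of index 112, which is perfect;
\item a simple group ${\rm PSU}_4(2)$ of index 126;
\item a simple group ${\rm PSL}_3(4)$ of index 162;
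\item a parabolic subgroup of index 280.
\end{itemize}
A parabolic subgroup contains the normalizer of a Sylow 3-subgroup of
$G$. Neither ${\rm PSU}_4(2)$ nor ${\rm PSL}_3(4)$ has a faithful
complex linear representation of dimension at most 4.\vspace{0.3cm}

{\bf 0.3. The method of maximal singularities.} Let $\Sigma$ be a
$G$-invariant linear system of hypersurfaces of positive degree in
$\PP$ without fixed components. Its individual members need not be
invariant. Write its degree as $6n$, with $n\in\QQ$. For an
exceptional prime divisor $E$ over $\PP$, let $a(E)$ be its
discrepancy. A {\it maximal singularity} of $\Sigma$ is a divisor $E$
with $\ord_E\Sigma>n\,a(E)$. We exclude these, and the case of
equality as well.\vspace{0.1cm}

{\bf Theorem 2.} {\it For every such system $\Sigma$ the pair
$(\PP,\frac1n\Sigma)$ is terminal, that is,
$$
\ord_E\Sigma<n\,a(E)
$$
for all exceptional prime divisors $E$ over $\PP$.}\vspace{0.1cm}

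The main input is a bound for the degrees of invariant subvarieties.
\vspace{0.1cm}

{\bf Theorem 3.} {\it Let $Z\subset\PP$ be a non-empty $G$-invariant
closed subset of pure dimension.\vspace{0.1cm}

{\rm (i)} If $\dim Z\in\{1,2\}$, then $\deg Z\geqslant 504$.
\vspace{0.1cm}

{\rm (ii)} If $\dim Z=3$, then $\deg Z>36$.}\vspace{0.1cm}

Part (ii), applied to the self-intersection of $\Sigma$, shows that
the doubled pair $(\PP,\frac2n\Sigma)$ is Kawamata log terminal (klt)
in codimension two. Part (i), together with a vanishing theorem on
general linear sections, then leaves only points as possible centres.
The orbits of points turn out to be too long.\vspace{0.3cm}

{\bf 0.4. The structure of the paper.} In \S 1 we prove Theorem 3,
sorting subvarieties according to the number of mirrors containing
them. In \S 2 we prove Theorem 2. In \S 3 we deduce Theorem 1 and
Corollary 1. Apart from the facts quoted in Subsection 0.2, no
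character tables are used, and no computer calculations are needed.
\vspace{0.3cm}

{\bf 0.5. Historical remarks.} The method of maximal singularities in
dimension at least three, with its use of the self-intersection of a
linear system, goes back to Iskovskikh and Manin \cite{IM}; see
\cite{Pukh} for a systematic account.

Equivariant rigidity of $\PP^2$ was studied by Sakovics \cite{Sak},
building on the work of Dolgachev and Iskovskikh \cite{DI}. The
complete answer for $\PP^3$ is due to Cheltsov and Shramov
\cite{CS19}. The closest earlier result known to us is that of
Cheltsov, Mangolte and Shramov \cite{CMS}, who proved that $\PP^4$ is
birationally superrigid with respect to the simple group of order
25920.

Nadel vanishing was used to exclude invariant log canonical centres in
$\PP^5$ by Cheltsov and Shramov \cite{CS11}, in their work on
exceptional quotient singularities. The idea of doubling the linear
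system and comparing the colength of its multiplier ideal with the
dimension of a space of sections is due to Zhuang \cite{Zh}. We
combine these ideas with degree bounds obtained from the invariants of
a reflection group.

\section{Invariant subvarieties}

In this section we prove Theorem 3. Subsection 1.1 deals with
subvarieties lying in no mirror, and Subsection 1.2 with intersections
of mirrors. In Subsection 1.3 we obtain the theorem up to one boundary
case, which is excluded in Subsection 1.4.\vspace{0.3cm}

{\bf 1.1. Subvarieties outside the mirrors.} Let
$R\subset{\rm GL}_l(\CC)$ be a finite reflection group with basic
invariants $f_1,\dots,f_l$ of degrees $d_1\leqslant\dots\leqslant d_l$.
Recall that $|R|=d_1\cdots d_l$. By Steinberg's theorem, a vector
lying in no mirror has trivial stabilizer (see \cite{LT} for both
facts).\vspace{0.1cm}

{\bf Proposition 1.1.} {\it Let $B\subset\PP^{l-1}$ be an irreducible
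subvariety of codimension $c$, contained in no mirror of $R$, and let
$RB$ be the union of its translates. Then
$$
\deg RB\geqslant d_1\cdots d_c.
$$
If $f_1$ does not vanish identically on $B$, then
$\deg RB\geqslant d_2\cdots d_{c+1}$.}\vspace{0.1cm}

{\bf Proof.} Let $C\subset\CC^l$ be the cone over $B$. The map
$(f_1,\dots,f_l)$ is finite, so there is a set $I$ of $l-c$ indices
such that the functions $f_i|_C$, $i\in I$, form a transcendence basis
of $\CC(C)$. If $f_1|_C\not\equiv 0$, this function is non-constant,
and we choose $I$ to contain 1.

The map
$$
(f_i)_{i\in I}\colon RC\to\CC^{l-c}
$$
is $R$-invariant, and it is dominant and generically finite on each
component of $RC$. A general fibre is therefore a finite set
containing the orbit of a general point of $C$. This orbit has $|R|$
elements. By B\'ezout's inequality,
$$
d_1\cdots d_l=|R|\leqslant \deg RB\cdot\prod_{i\in I}d_i.
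$$
Hence $\deg RB\geqslant\prod_{i\notin I}d_i$, which gives both claims.
Q.E.D.\vspace{0.3cm}

{\bf 1.2. Intersections of mirrors.} We return to the group $W$.
\vspace{0.1cm}

{\bf Proposition 1.2.} {\it Let $L\subset V$ be an intersection of
mirrors, of codimension $2$, $3$ or $4$. Then the $G$-orbit of $L$ has
at least $540$ elements.}\vspace{0.1cm}

{\bf Proof.} Suppose that the stabilizer $G_L$ has index less than
540. If $G_L=G$, let $P$ be any subgroup from the list (W5).
Otherwise let $P$ be a maximal subgroup containing $G_L$, so that $P$
is again in that list. In the latter case $G_L=P$. Indeed, this is
clear if $P$ has index 280. For the other three types
$[P:G_L]\leqslant 4$, and a perfect group has no proper subgroup of
index at most 4, because $S_4$ is solvable. So in all cases $L$ is
preserved by a subgroup $P$ from (W5).

Assume that $P$ is parabolic. Let $S\subset W^+$ be generated by the
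diagonal matrices in (W4) and the cycles $(1\,2\,3)$ and $(4\,5\,6)$.
Then $|S|=3^7$, and the image of $S$ in $G$ has order $3^6$, so it is
a Sylow 3-subgroup. After replacing $L$ by a translate, we may assume
that $P$ contains the normalizer of this image.

The diagonal subgroup of $S$ acts on $e_1,\dots,e_6$ by six distinct
characters. Hence the only proper non-zero $S$-invariant subspaces are
$$
\langle e_1,e_2,e_3\rangle\quad\mbox{and}\quad
\langle e_4,e_5,e_6\rangle,
$$
and $L$ is one of them. But the even permutation $(1\,4\,2\,5)(3\,6)$
normalizes $S$ and interchanges these two subspaces, a contradiction.
In particular $G_L\neq G$.

It remains to consider the case where $G_L=P$ is simple. Let
$K\subset W^+$ be the subgroup fixing every vector of $L$. It contains
a product of two distinct reflections, so it is non-trivial. It
contains no non-trivial scalar, so it maps isomorphically onto a
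normal subgroup of $G_L$. Thus $K\cong P$. By complete reducibility
$K$ acts faithfully on $V/L$, a space of dimension at most 4. This
contradicts (W5). Q.E.D.\vspace{0.3cm}

{\bf 1.3. The degree of an orbit.} Let $f$ be the basic invariant of
$W$ of degree 6, and set $F=\{f=0\}\subset\PP$.\vspace{0.1cm}

{\bf Proposition 1.3.} {\it Let $B\subset\PP$ be an irreducible
subvariety. If $\dim B\in\{1,2\}$, then $\deg GB\geqslant 504$. If
$\dim B=3$, then $\deg GB\geqslant 36$, and equality is possible only
if $B\subset F$.}\vspace{0.1cm}

{\bf Proof.} There are three cases.\vspace{0.1cm}

{\bf Case 1: $B$ lies in no mirror.} For any reflection $\sigma$ we
have $WB=GB\cup\sigma(GB)$, so $\deg GB\geqslant\frac12\deg WB$. By
Proposition 1.1 and (W1), the degree of $GB$ is at least
$$
\tfrac12\cdot 6\cdot 12=36,\qquad
\tfrac12\cdot 6\cdot 12\cdot 18=648,\qquad
\tfrac12\cdot 6\cdot 12\cdot 18\cdot 24=15552
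$$
for $\dim B=3,2,1$ respectively. If $\dim B=3$ and $B\not\subset F$,
the second claim of Proposition 1.1 gives
$\deg GB\geqslant\frac12\cdot 12\cdot 18=108$.\vspace{0.1cm}

{\bf Case 2: $B$ lies in exactly one mirror $\Pi$.} The reflection in
$\Pi$ fixes $B$, so $GB=WB$. Let $R$ be the reflection group acting on
$\Pi\cong\PP^4$ that is described in (W3). An element of $R$ acting as
a reflection on the corresponding hyperplane of $V$ also fixes $v$, so
it is a reflection in $W$. Hence the mirrors of $R$ are cut out on
$\Pi$ by other mirrors of $W$, and none of them contains $B$. As
$B\neq\Pi$, Proposition 1.1 gives $\deg RB\geqslant 4$.

Every component of $WB$ lies in exactly one mirror, and $W$ permutes
the 126 mirrors transitively. Therefore
$\deg GB\geqslant 126\cdot 4=504$.\vspace{0.1cm}

{\bf Case 3: $B$ lies in at least two mirrors.} Let $L\subset V$ be
the intersection of all mirrors containing $B$. Since
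$\dim B\geqslant 1$, its codimension is 2, 3 or 4. The stabilizer of
$B$ preserves $L$, so by Proposition 1.2 the set $GB$ has at least 540
components. Q.E.D.\vspace{0.3cm}

{\bf 1.4. The invariant sextic.} To finish the proof of Theorem 3, we
must show that $F$ contains no $G$-invariant threefold of degree 36.

We begin with a consequence of (W2). The equation of a $G$-invariant
hypersurface is a semi-invariant of the perfect group $W^+$, and hence
an invariant. As $\mu_6\subset W^+$, we get:
\begin{equation}\label{six}
\mbox{the degree of a $G$-invariant hypersurface is divisible by 6.}
\end{equation}
In particular, $f$ has no multiple factors.\vspace{0.1cm}

{\bf Proposition 1.4.} {\it The set $\Sing F$ is finite or empty.}
\vspace{0.1cm}

{\bf Proof.} Otherwise $\Sing F$ has codimension $c\in\{2,3,4\}$ in
$\PP$. Let $\delta$ be the total degree of its components of
codimension $c$. A general linear section $F'=F\cap\PP^c$ is a sextic
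hypersurface with exactly $\delta$ singular points.

The partial derivatives of its equation have no other common zeros.
So $c-1$ general linear combinations of them cut out a finite set on
$F'$, and each singular point has intersection multiplicity at least
2. B\'ezout's theorem gives
$$
2\delta\leqslant 6\cdot 5^{c-1}.
$$
Thus $\delta\leqslant 15$, $75$ or $375$ for $c=2$, $3$ or $4$
respectively. Since $\Sing F$ is $G$-invariant, each of these bounds
contradicts Proposition 1.3. Q.E.D.\vspace{0.1cm}

The affine cone over $F$ is therefore a five-dimensional hypersurface
that is non-singular in codimension three. By Grothendieck's theorem
\cite{CL}, a local complete intersection ring that is factorial in
codimension three is factorial. Applying this at the vertex, we see
that the graded ring $\CC[V]/(f)$ is factorial.

Suppose that $Z\subset F$ is a $G$-invariant closed subset of pure
dimension 3 and degree 36. Then $Z$ is cut out on $F$ by a form $g$ of
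degree 6, whose class modulo $f$ is unique up to a scalar. The
two-dimensional space $\langle f,g\rangle$ is thus $W^+$-invariant. By
complete reducibility we may take $g$ to be a semi-invariant of $W^+$,
and hence an invariant.

An invariant of $W^+$ is the sum of a $W$-invariant form and a form
that changes sign under every reflection. The latter vanishes on all
126 mirrors, so in degree 6 it is zero. Therefore $g$ is
$W$-invariant, and by (W1) it is proportional to $f$. This
contradiction, together with Proposition 1.3, proves Theorem 3. Q.E.D.

\section{Exclusion of maximal singularities}

In this section we prove Theorem 2. After recalling the tools
(Subsection 2.1), we treat centres of codimension two (Subsection
2.2), then surfaces and curves (Subsection 2.3), and finally points
(Subsection 2.4).\vspace{0.3cm}

{\bf 2.1. Multiplier ideals.} Let $\Lambda$ be a non-empty linear
system on a smooth variety and $s>0$ a rational number. The multiplier
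ideal $\JJ(s\Lambda)$ consists of the germs $u$ such that
\begin{equation}\label{def}
\ord_E u>s\ord_E\Lambda-a(E)-1
\end{equation}
for all prime divisors $E$ over the variety whose centre passes
through the given point. Its zero set is the locus where the pair with
boundary $s\Lambda$ is not klt. We use three standard results.
\vspace{0.1cm}

(M1) If ${\mathfrak a}$ is an ideal of finite colength in the local
ring of a smooth variety at a point of codimension two, then its
multiplicity and its log canonical threshold satisfy
$e({\mathfrak a})\geqslant 4/{\rm lct}({\mathfrak a})^2$. This
inequality is due to Corti; see \cite{dFEM} for this formulation.
\vspace{0.1cm}

(M2) If $\Lambda$ is a linear system on a projective space and $P$ is
a general linear subspace, then
$\JJ(s\Lambda)\cdot\OO_P=\JJ(s\Lambda|_P)$; see
\cite[Section 9.5]{Laz}.\vspace{0.1cm}

(M3) (Nadel vanishing.) If $\Lambda$ is a system of hypersurfaces of
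degree $d$ in $\PP^c$, then $H^1(\PP^c,\JJ(s\Lambda)(k))=0$ whenever
$k+c+1>sd$; see \cite[Section 9.4]{Laz}.\vspace{0.1cm}

Fix a system $\Sigma$ of degree $6n$ as in Subsection 0.3. Assume,
contrary to Theorem 2, that some exceptional prime divisor $E$ over
$\PP$ satisfies
\begin{equation}\label{NF}
\ord_E\Sigma\geqslant na,\qquad a=a(E).
\end{equation}
Let $B\subset\PP$ be the centre of $E$. Recall that
$a\geqslant\operatorname{codim}B-1\geqslant 1$.\vspace{0.3cm}

{\bf 2.2. The self-intersection.}\vspace{0.1cm}

{\bf Proposition 2.1.} {\it The pair $(\PP,\frac2n\Sigma)$ is klt
outside a closed subset of codimension at least three.}\vspace{0.1cm}

{\bf Proof.} The pair is klt outside the base locus of $\Sigma$, which
has codimension at least two. Suppose that it is not klt at the
generic point of an irreducible threefold $A$. By invariance the same
holds for every translate $A'$ of $A$. So the base ideal of $\Sigma$
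has log canonical threshold at most $2/n$ at the generic point of
$A'$, and by (M1) its multiplicity there is at least $n^2$.

Choose $D_1,D_2\in\Sigma$ without common components. Their local
equations lie in the base ideal, so every $A'$ occurs in the cycle
$D_1\cdot D_2$ with coefficient at least $n^2$. Hence
$$
36n^2=\deg(D_1\cdot D_2)\geqslant n^2\deg GA,
$$
which contradicts Theorem 3, (ii). Q.E.D.\vspace{0.1cm}

By (\ref{NF}) we have $\frac2n\ord_E\Sigma\geqslant 2a\geqslant a+1$,
so the pair $(\PP,\frac2n\Sigma)$ is not klt along $B$. Therefore
$\operatorname{codim}B\geqslant 3$ and $a\geqslant 2$.\vspace{0.3cm}

{\bf 2.3. Linear sections.} Fix a rational number $t$ with
$2-\frac1a<t<2$. Set $\JJ=\JJ(\frac tn\Sigma)$, and let $Z\subset\PP$
be the subscheme defined by $\JJ$. It is $G$-invariant.

If $u$ is a germ of $\JJ$ at a point of $B$, then (\ref{def}) and
(\ref{NF}) give $\ord_Eu>ta-a-1>a-2$. Since $\ord_Eu$ is an integer,
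\begin{equation}\label{order}
\ord_E u\geqslant a-1\geqslant 1.
\end{equation}
In particular $B\subset Z$, so $Z$ is non-empty. Let $c$ be the
codimension of $Z$. By Proposition 2.1 we have $c\in\{3,4,5\}$.
\vspace{0.1cm}

{\bf Proposition 2.2.} {\it The scheme $Z$ is zero-dimensional, of
length at most $462$.}\vspace{0.1cm}

{\bf Proof.} Let $P\subset\PP$ be a general linear subspace of
dimension $c$, so that $P=\PP$ if $c=5$. By (M2), the finite scheme
$Z\cap P$ is defined by the ideal $\JJ(\frac tn\Sigma|_P)$. For
$k=11-c$ we have
$$
k+c+1=12>6t=\frac tn\cdot 6n.
$$
By (M3) the restriction map
$H^0(P,\OO_P(11-c))\to H^0(Z\cap P,\OO_{Z\cap P}(11-c))$ is
surjective. Thus
$$
\operatorname{length}(Z\cap P)\leqslant\binom{11}{c}.
$$
For $c=3,4,5$ the right hand side equals $165$, $330$, $462$
respectively. If $c=3$ or $c=4$, the components of $Z$ of maximal
dimension form a $G$-invariant surface or curve of degree at most 330,
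contrary to Theorem 3, (i). Hence $c=5$. Q.E.D.\vspace{0.3cm}

{\bf 2.4. Points.} It follows that $B$ is a point $o$. Let
${\mathfrak m}$ be the maximal ideal of $\OO_{o,\PP}$.\vspace{0.1cm}

{\bf Proposition 2.3.} {\it The inclusion
$\JJ_o\subset{\mathfrak m}^2$ holds.}\vspace{0.1cm}

{\bf Proof.} We know that $\JJ_o\subset{\mathfrak m}$. Suppose that
$u_1\in\JJ_o\setminus{\mathfrak m}^2$, and complete $u_1$ to a system
of local parameters $u_1,\dots,u_5$. The normal crossing divisor
$\{u_1\cdots u_5=0\}$ is log canonical, and $\ord_Eu_i\geqslant 1$ for
all $i$. Using (\ref{order}), we get
$$
a+1\geqslant\sum_{i=1}^5\ord_Eu_i\geqslant(a-1)+4,
$$
which is absurd. Q.E.D.\vspace{0.1cm}

So $Z$ has length at least 6 at every point of the orbit $Go$. The
point $o$ is not fixed by $G$, since otherwise complete reducibility
would give an invariant hyperplane, contrary to (\ref{six}). By (W5)
the orbit has at least 112 points. Therefore
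$$
\operatorname{length}Z\geqslant 6\cdot 112=672>462.
$$
This contradicts Proposition 2.2 and proves Theorem 2. Q.E.D.

\section{Birational geometry of the action}

In this section we derive Theorem 1 (Subsections 3.1 and 3.2) and
Corollary 1 (Subsection 3.3) from Theorem 2, by arguments of
Noether--Fano type.\vspace{0.3cm}

{\bf 3.1. Equivariant fibrations.} Let $\Sigma$ be a system of degree
$6n$ as in Subsection 0.3. Let $\varphi\colon X\to\PP$ be a resolution
of its base locus, with exceptional prime divisors $E_i$, and let $D$
be the class of the strict transform of $\Sigma$. Set
$\nu_i=\ord_{E_i}\Sigma$. For every rational $\varepsilon$ we have
\begin{equation}\label{adj}
K_X+\frac{1+\varepsilon}{n}D\sim_{\QQ}6\varepsilon\,\varphi^*H+
\sum_i\Bigl(a(E_i)-\frac{1+\varepsilon}{n}\nu_i\Bigr)E_i.
\end{equation}
By Theorem 2, all coefficients in the last sum are positive for
$\varepsilon=0$, and hence for small $\varepsilon>0$.

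Now let $\pi\colon\PP\dashrightarrow T$ be as in Theorem 1, (i). Take
for $\Sigma$ the strict transform of a $G$-invariant very ample linear
system on $T$. Then $\pi\circ\varphi$ is a morphism. Let $\Phi$ be a
component of its general fibre. We have $D|_\Phi\sim 0$ and
$K_X|_\Phi=K_\Phi$, and $\Phi$ is contained in none of the $E_i$.

Restrict (\ref{adj}) to $\Phi$ for a small $\varepsilon>0$. This
writes $K_\Phi$ as the sum of the big class
$6\varepsilon\,\varphi^*H|_\Phi$ and an effective class. So $\Phi$ is
of general type, which proves part (i).\vspace{0.3cm}

{\bf 3.2. Fano models.} Let $\chi\colon\PP\dashrightarrow Y$ be as in
Theorem 1, (ii). Choose $m$ such that $-mK_Y$ is very ample, and let
$\Sigma$ be the strict transform of $|-mK_Y|$. Then
$\psi=\chi\circ\varphi\colon X\to Y$ is a birational morphism and
$D\sim\psi^*(-mK_Y)$. By (\ref{adj}) and the canonicity of $Y$,
$$
K_X+\frac1nD\sim_{\QQ}\Delta,\qquad K_X+\frac1mD\sim_{\QQ}\Delta'.
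$$
Here $\Delta$ is effective with support $\bigcup E_i$, and $\Delta'$
is effective and $\psi$-exceptional.

Pushing the first relation forward to $Y$, we get $m\geqslant n$.
Pushing the second forward to $\PP$, we get $n\geqslant m$. Hence
$\Delta\sim_{\QQ}\Delta'$. An effective exceptional divisor is the
only effective divisor in its $\QQ$-linear equivalence class, so
$\Delta=\Delta'$. Thus every $E_i$ is $\psi$-exceptional, that is,
$\chi^{-1}$ contracts no divisors.

It follows that $\chi$ induces a surjection
$\operatorname{Cl}\PP={\mathbb Z}H\to\operatorname{Cl}Y$. If $\chi$
contracted a divisor, then $\operatorname{Cl}Y$ would be finite, which
is impossible since $Y$ is projective. So $\chi$ is an isomorphism in
codimension one. It therefore identifies the anticanonical rings of
$\PP$ and $Y$. Both anticanonical classes are ample, so $\chi$ is an
isomorphism. Theorem 1 is proved. Q.E.D.\vspace{0.3cm}

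{\bf 3.3. Subgroups of the Cremona group.} We prove Corollary 1. Let
$\Gamma\subset\Bir\PP$ be a finite group containing $G$, and let
$\chi\colon\PP\dashrightarrow Y$ be a $\Gamma$-equivariant birational
map onto the total space of a $\Gamma$-Mori fibre space $Y\to T$. The
general fibre is a Fano variety of positive dimension, so it is
uniruled. By Theorem 1, (i), the base $T$ is a point, and by Theorem
1, (ii), the map $\chi$ is an isomorphism. Taking $\Gamma=G$ and
$\Gamma=\overline W$ gives part (i).

For an arbitrary finite $\Gamma\supset G$ such a map $\chi$ exists, by
regularization of the action and the equivariant minimal model program
\cite{Pro}. Hence $\Gamma\subset{\rm PGL}_6(\CC)$. This group is
primitive, because $G$ is. By Lindsey's classification of primitive
groups of degree six \cite{Lin}, the only finite primitive subgroups
of ${\rm PGL}_6(\CC)$ of order divisible by $|G|$ are the conjugates
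of $G$ and $\overline W$. So $[\Gamma:G]\leqslant 2$, and $\Gamma$
lies in the normalizer $N$ of $G$ in ${\rm PGL}_6(\CC)$.

The group $N$ is finite, since $W^+$ acts irreducibly on $V$, and it
contains $\overline W$. The same classification gives $N=\overline W$.
This proves part (ii).

Finally, a Cremona transformation normalizing $G$ is a $G$-equivariant
birational map from $\PP$ to $\PP$, where the action on the target is
twisted by an automorphism of $G$. By Theorem 1, (ii), it is linear,
so it lies in $N=\overline W$. A transformation normalizing
$\overline W$ also normalizes its commutator subgroup $G$. This proves
part (iii). Q.E.D.

\begin{thebibliography}{99}

\bibitem{CL} Call F. and Lyubeznik G., A simple proof of
Grothendieck's theorem on the parafactoriality of local rings,
Contemp. Math. {\bf 159} (1994), 15--18.

\bibitem{CMS} Cheltsov I., Mangolte F. and Shramov C., On
$G$-birational rigidity of projective spaces, preprint.

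\bibitem{CS11} Cheltsov I. and Shramov C., Six-dimensional exceptional
quotient singularities, Math. Res. Lett. {\bf 18} (2011), 1121--1139.

\bibitem{CS19} Cheltsov I. and Shramov C., Finite collineation groups
and birational rigidity, Selecta Math. (N.S.) {\bf 25} (2019), Paper
No. 71.

\bibitem{Atlas} Conway J.H., Curtis R.T., Norton S.P., Parker R.A. and
Wilson R.A., Atlas of Finite Groups, Clarendon Press, Oxford, 1985.

\bibitem{CoSl} Conway J.H. and Sloane N.J.A., The Coxeter--Todd
lattice, the Mitchell group, and related sphere packings, Math. Proc.
Cambridge Philos. Soc. {\bf 93} (1983), 421--440.

\bibitem{dFEM} de Fernex T., Ein L. and Musta\c{t}\u{a} M.,
Multiplicities and log canonical threshold, J. Algebraic Geom.
{\bf 13} (2004), 603--615.

\bibitem{DI} Dolgachev I.V. and Iskovskikh V.A., Finite subgroups of
the plane Cremona group, Progr. Math. {\bf 269}, Birkh\"auser, 2009,
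443--548.

\bibitem{IM} Iskovskikh V.A. and Manin Yu.I., Three-dimensional
quartics and counterexamples to the L\"uroth problem, Math. USSR Sb.
{\bf 15} (1971), 141--166.

\bibitem{Laz} Lazarsfeld R., Positivity in Algebraic Geometry II,
Springer, 2004.

\bibitem{LT} Lehrer G.I. and Taylor D.E., Unitary Reflection Groups,
Cambridge University Press, 2009.

\bibitem{Lin} Lindsey J.H., Finite linear groups of degree six, Canad.
J. Math. {\bf 23} (1971), 771--790.

\bibitem{Pro} Prokhorov Yu.G., Equivariant minimal model program,
Russian Math. Surveys {\bf 76} (2021), 461--542.

\bibitem{Pukh} Pukhlikov A.V., Birationally Rigid Varieties,
Mathematical Surveys and Monographs {\bf 190}, AMS, 2013.

\bibitem{Sak} Sakovics D., $G$-birational rigidity of the projective
plane, Eur. J. Math. {\bf 5} (2019), 1090--1105.

\bibitem{ST} Shephard G.C. and Todd J.A., Finite unitary reflection
groups, Canad. J. Math. {\bf 6} (1954), 274--304.

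\bibitem{Zh} Zhuang Z., Birational superrigidity and K-stability of
Fano complete intersections of index 1 (with an appendix by Z. Zhuang
and C. Stibitz), Duke Math. J. {\bf 169} (2020), 2205--2229.

\end{thebibliography}
\end{document}
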